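\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{Lem}{\bf LEMMA}[section]
\newtheorem{Pro}{\bf PROPOSITION}[section]
\newtheorem{Cor}{\bf COROLLARY}[section]

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\rcof}{\overline{\mathrm{cof}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pkl}{P_\kappa(\lambda)}
\newcommand{\NS}{NS_{\kappa,\lambda}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{THE NONSTATIONARY IDEAL ON $P_\kappa(\lambda)$ FOR $\lambda$ SINGULAR
BUT NOT STRONG LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix a regular uncountable cardinal $\kappa$ and a singular cardinal $\lambda$ above it.
We prove that $\NS$ is nowhere precipitous as soon as $NS_{\kappa,\tau}$ has reduced
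cofinality at most $\lambda$ for all $\tau<\lambda$. This removes the arithmetic
hypothesis from a theorem of Matet and Shelah. We also prove that if
$\cf(\lambda)<\kappa$ and some restriction of $\NS$ is precipitous, then $2^{\lambda^+}$
equals its trivial lower bound $u(\lambda^{++},2^\lambda)$. Relative to a supercompact
cardinal, both results are sharp.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Fix a regular uncountable cardinal $\kappa$ and a singular cardinal $\lambda>\kappa$.
Burke and Matsubara [3] conjectured that the nonstationary ideal $\NS$ on $\pkl$ is not
precipitous. When $\lambda$ is a strong limit cardinal, $\NS$ is in fact nowhere
precipitous, that is, none of its restrictions is precipitous. For $\cf(\lambda)<\kappa$
this is due to Matsubara and Shioya [13]. For $\cf(\lambda)\geq\kappa$ it was stated by
Matsubara and Shelah [12], whose argument was corrected by Matet and Shelah [10];
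Matsubara and Usuba [14] derive it from the nonexistence of skinny stationary sets. Some
assumption is needed, since a restriction of $\NS$ is $\kappa^+$-saturated in a model of
Gitik [5]. We ask how weak the assumption can be.

For $\cf(\lambda)\geq\kappa$, the theorem of [10] has two hypotheses:
\begin{enumerate}[(H1)]
\item $\rcof(NS_{\kappa,\tau})\leq\lambda$ for all cardinals $\tau$ with
$\kappa\leq\tau<\lambda$;
\item $\tau^{\cf(\lambda)}<\lambda$ for all cardinals $\tau<\lambda$.
\end{enumerate}
The first makes $\NS$ a restriction of $NS^{\cf(\lambda)}_{\kappa,\lambda}$, the smallest
$\cf(\lambda)$-normal ideal, and the second is used to handle that ideal. We show that
(H2) is superfluous: {\sl (H1) alone implies that $\NS$ is nowhere precipitous}
(Proposition 3.1, which also covers the $[\lambda]^{<\theta}$-normal ideals studied in
[10]). Thus if $\lambda$ is a strong limit cardinal, $\NS$ is nowhere precipitous in every
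$\kappa$-c.c.\ extension, however large the continuum is there. The bound $\lambda$ in (H1)
cannot be raised to $\lambda^+$. Along the way we show that $NS^\mu_{\kappa,\lambda}$ is
nowhere precipitous whenever $\mu^{<\kappa}<\lambda^{<\kappa}$ (Proposition 2.1).

We then give up (H1) as well. The proofs in [10], [12] and [13] rest on the ideal having,
globally or locally, no more generators than a positive set has points. We find that it may
have many more, provided the continuum function jumps at the right place. {\sl If
$\cf(\lambda)<\kappa$ and
$$u(\lambda^{++},2^\lambda)<2^{\lambda^+},$$
then $\NS$ is nowhere precipitous} (Proposition 4.1). Here the left side is the cofinality
of $P_{\lambda^{++}}(2^\lambda)$, which never exceeds $2^{\lambda^+}$. The inequality holds
if $2^\lambda$ is less than both $2^{\lambda^+}$ and $\lambda^{+\lambda^+}$. For instance,
$NS_{\omega_1,\aleph_\omega}$ is nowhere precipitous if
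$2^{\aleph_\omega}<2^{\aleph_{\omega+1}}$ and
$2^{\aleph_\omega}<\aleph_{\omega_{\omega+1}}$, whatever the size of $2^{\aleph_0}$ or
$2^{\aleph_1}$. There is a version for $\cf(\lambda)\geq\kappa$, which needs a weak form of
(H2). Under Shelah's Strong Hypothesis it follows that if the continuum function is
one-to-one, then $\NS$ is nowhere precipitous for every singular $\lambda>\kappa$.

For $\cf(\lambda)<\kappa$, one would like $2^\lambda<2^{\lambda^+}$ to be enough by itself.
It is not. Starting from Gitik's model, we obtain a precipitous restriction of $\NS$
together with $2^\lambda=\lambda^{+\lambda^+}<2^{\lambda^+}$, and more generally with any
value of $2^\lambda$ above $\lambda^+$ that K\"onig's theorem allows (Proposition 5.1). We
have not decided whether $2^\lambda<2^{\lambda^+}$ is enough when $2^{<\kappa}<\lambda$,
nor whether the weak form of (H2) just mentioned can be dropped.

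\section{Basic material}

{\bf In all that follows, $\kappa$ is regular and uncountable, and $\lambda$ is a cardinal
above $\kappa$.}

Our notation is mostly that of [10]. $P_\rho(A)$ is the set of subsets of $A$ of size less
than $\rho$. For regular $\rho$, $u(\rho,\sigma)$ is the least size of a cofinal subset of
$(P_\rho(\sigma),\subseteq)$. If $\sigma<\rho$ it is $1$. Otherwise
$u(\rho,\sigma)\geq\sigma$ and $\sigma^{<\rho}=2^{<\rho}\cdot u(\rho,\sigma)$.

Ideals on $\pkl$ are proper and $\kappa$-complete, and extend the ideal
$I_{\kappa,\lambda}$ of noncofinal sets. For such an ideal $J$, we write $J^+$ for the
family of sets not in $J$, $J^*$ for the dual filter, and $J|A$ for $\{X:X\cap A\in J\}$.
``Almost all'' refers to the ideal under discussion. $\cof(J)$ is the least size of a base
of $J^*$. The reduced cofinality $\rcof(J)$ is the least size of a family
$\mathcal K\subseteq J^*$ such that each member of $J^*$ includes an intersection of fewer
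than $\kappa$ members of $\mathcal K$.

$J$ is {\sl $\mu$-normal} if any function $f$ with domain in $J^+$ and $f(a)\in a\cap\mu$
is constant on a set in $J^+$. It is {\sl normal} if it is $\lambda$-normal. The least
$\mu$-normal ideal is $NS^\mu_{\kappa,\lambda}$. It equals $\NS$ for $\mu=\lambda$, and
$I_{\kappa,\lambda}$ for $\mu<\kappa$. For $g:\mu^{<\omega}\to\pkl$, put
$$C_g=\{a\in\pkl: g(x)\subseteq a\hbox{ for all }x\in(a\cap\mu)^{<\omega}\}.$$

\begin{Lem} (see [9]) {\sl For $\kappa\leq\mu\leq\lambda$, the sets $C_g$ with
$g:\mu^{<\omega}\to\pkl$ form a base of $(NS^\mu_{\kappa,\lambda})^*$.}
\end{Lem}

$J$ is {\sl precipitous} if forcing with $(J^+,\subseteq)$ always yields a well-founded
generic ultrapower, and {\sl nowhere precipitous} if no $J|S$ with $S\in J^+$ is
precipitous. For ordinal-valued functions $h$ and $h'$, write $h'\prec h$ if
$\dom(h')\subseteq\dom(h)$ and $h'(a)<h(a)$ for all $a\in\dom(h')$. We use precipitousness
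only through the following standard fact.

\begin{Lem} {\sl Suppose $J|S$ is precipitous. Let $\mathcal H$ be a nonempty collection of
ordinal-valued functions with domains in $J^+\cap P(S)$, closed under restriction to sets
in $J^+$. Then $\mathcal H$ has a $\prec$-minimal member.}
\end{Lem}

\proof Otherwise, for each $h\in\mathcal H$, the domains of the functions $h'\prec h$ in
$\mathcal H$ are dense below $\dom(h)$. A generic ultrafilter containing the domain of some
member of $\mathcal H$ then gives an ill-founded ultrapower. \eop

Note that if $h$ is minimal and $h'\in\mathcal H$ has the same domain, then
$h(a)\leq h'(a)$ for almost all $a\in\dom(h)$.

\begin{Lem} ([4]) {\sl A normal $\lambda^+$-saturated ideal on $\pkl$ is precipitous.}
\end{Lem}

Let $2\leq\theta\leq\kappa\leq\tau$ be cardinals. An ideal $J$ on $P_\kappa(\tau)$ is
{\sl $[\tau]^{<\theta}$-normal} if any function $f$ with domain in $J^+$ and
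$f(a)\in P_{|a\cap\theta|}(a)$ is constant on a set in $J^+$. The existence of such an
ideal does not depend on $\tau$, and we assume it whenever $\theta$ is mentioned. The least
one is $NS^{[\tau]^{<\theta}}_{\kappa,\tau}$, which we abbreviate to $J^\theta_\tau$. Let
$\overline\theta$ be $\nu$ if $\theta=\kappa=\nu^+$, and $\theta$ otherwise. A reader
interested only in $\NS$ may take $\theta=2$.

\begin{Lem} (see [9])
\begin{enumerate}[i)]
\item {\sl $NS_{\kappa,\tau}\subseteq J^\theta_\tau$, with equality for $\theta=2$.}
\item {\sl $|P_{\overline\theta}(a)|<\kappa$ for all $a\in\pkl$.}
\item {\sl If $\kappa\leq\tau\leq\lambda$ and $K\in(J^\theta_\tau)^*$, then
$\{a\in\pkl:a\cap\tau\in K\}\in(J^\theta_\lambda)^*$.}
\end{enumerate}
\end{Lem}

\begin{Lem} ([10, Proposition 2.1 (i)]) {\sl Suppose $\lambda$ is singular,
$\overline\theta\leq\cf(\lambda)$, and $\rcof(J^\theta_\tau)\leq\lambda^{<\overline\theta}$
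whenever $\kappa\leq\tau<\lambda$. Then
$J^\theta_\lambda=NS^{\cf(\lambda)}_{\kappa,\lambda}|A$ for some
$A\in(J^\theta_\lambda)^*$.}
\end{Lem}

Given a function $p:W\to T$ and $X\subseteq W$, the sets $X_t=\{a\in X:p(a)=t\}$ are called
the {\sl fibres} of $X$.

Finally, suppose $\kappa\leq\mu=\cf(\lambda)<\lambda$. Then
$\langle\lambda_\eta:\eta<\mu\rangle$ will denote a continuous increasing sequence of
cardinals above $\mu^+$ with supremum $\lambda$. Put $\alpha(a)=\sup(a\cap\mu)$. Let $W^0$
be the set of $a\in\pkl$ such that $a\cap\mu$ is nonempty with no largest element, and
$a\subseteq\lambda_{\alpha(a)}$. Then $W^0\in\NS^*$. For $a\in W^0$, the cardinal
$\lambda_{\alpha(a)}=\bigcup_{\eta\in a\cap\mu}\lambda_\eta$ is singular of cofinality less
than $\kappa$.

\section{$NS^\mu_{\kappa,\lambda}$}

\begin{Pro}
\begin{enumerate}[i)]
\item {\sl If $\kappa\leq\mu$ and $\mu^{<\kappa}<\lambda^{<\kappa}$, then
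$NS^\mu_{\kappa,\lambda}$ is nowhere precipitous.}
\item {\sl If $NS^\kappa_{\kappa,\lambda}|A$ is normal, then it is nowhere precipitous.}
\end{enumerate}
\end{Pro}

With $\mu=\cf(\lambda)$, part (i) strengthens Proposition 3.1 of [10], since (H2) implies
$\mu^{<\kappa}<\lambda$. Both parts come from the next lemma, a fibrewise form of the
argument of Matsubara and Shioya [13]. Working fibre by fibre is an idea of [12] and [10].

\begin{Lem} {\sl Let $J$ be an ideal on $\pkl$, $W\in J^*$ and $p:W\to T$. Suppose that
\begin{enumerate}[(a)]
\item every $X\subseteq W$ whose fibres are all finite lies in $J$;
\item for every $X\in J^+\cap P(W)$ there are families $\mathcal G_t\subseteq P(X_t)$,
$t\in T$, with $|\mathcal G_t|\leq\aleph_0\cdot|X_t|$ and the following property: for each
$C\in J^*$, one can choose $G_t\in\mathcal G_t\cup\{\emptyset\}$ so that
$\bigcup_tG_t\subseteq C$ and $X\setminus\bigcup_tG_t\in J$.
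\end{enumerate}
Then $J$ is nowhere precipitous.}
\end{Lem}

\proof Assume $J|S$ is precipitous. We may take $S\subseteq W$. Apply Lemma 1.2 to the
ordinal-valued functions $k$ whose domain $Y$ lies in $J^+\cap P(S)$ and satisfies
$|Y_{p(a)}|\leq k(a)$ for all $a\in Y$. Let $X$ be the domain of a minimal one, and put
$T'=p[X]$. Then
\begin{equation}
\hbox{if $Y\subseteq X$ and $|Y_t|<|X_t|$ for all $t\in T'$, then $Y\in J$,}
\end{equation}
for otherwise $a\mapsto|Y_{p(a)}|$ would contradict minimality. By (a) we may discard the
finite fibres of $X$, which preserves (1). So $X_t$ is infinite for all $t\in T'$. Take
$\mathcal G_t$ as in (b), and for $t\in T'$ write
$\mathcal G_t\cup\{\emptyset\}=\{G_{t,i}:i<|X_t|\}$.

Now consider the functions $h$ with domain in $J^+\cap P(X)$ that are one-to-one on each
fibre and satisfy $h(a)<|X_{p(a)}|$. Such functions exist. Let $h$ be a minimal one, with
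domain $Y$. For $t\in T'$ and $i<|X_t|$, choose $a_{t,i}\in Y\cap G_{t,i}$ with
$h(a_{t,i})>i$ if there is one. Let $Y'$ be the set of chosen points. For $a\in Y'$, let
$h'(a)$ be the least $i$ with $a=a_{p(a),i}$. Then $h'\prec h$, and $h'$ is one-to-one on
each fibre. So we reach a contradiction by showing that $Y'\in J^+$.

Let $C\in J^*$. By (b), there are $i(t)<|X_t|$ such that $\bigcup_tG_{t,i(t)}$ is a subset
of $C$ containing almost all $a\in X$. By (1), $\{a\in Y:h(a)\leq i(p(a))\}\in J$. Hence
there are $t$ and $a\in Y\cap G_{t,i(t)}$ with $h(a)>i(t)$. Then $a_{t,i(t)}$ is defined,
and it lies in $Y'\cap C$. \eop

With $p$ constant, the lemma gives the result of [13] that $I_{\kappa,\lambda}$ is nowhere
precipitous.

\medskip
\noindent{\bf Proof of Proposition 2.1.} For $g:\mu^{<\omega}\to\pkl$ and
$t\in P_\kappa(\mu)$, put $g^*(t)=\bigcup\{g(x):x\in t^{<\omega}\}$. Thus $a\in C_g$ if and
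only if $g^*(a\cap\mu)\subseteq a$.

(i) Let $W=\pkl$ and $p(a)=a\cap\mu$. If all fibres of $X$ have size at most $2^{<\kappa}$,
then $|\bigcup_{a\in X}P(a)|\leq\mu^{<\kappa}<\lambda^{<\kappa}$, so $X$ is not cofinal. In
particular (a) holds. For (b), let $\mathcal G_t$ be empty if $|X_t|\leq2^{<\kappa}$.
Otherwise let it consist of the sets $\{a\in X_t:e\subseteq a\}$, where $e$ is a subset of
a member of $X_t$. Given $g$, take $G_t=X_t\cap C_g=\{a\in X_t:g^*(t)\subseteq a\}$ when
$|X_t|>2^{<\kappa}$, and $G_t=\emptyset$ otherwise.

(ii) Let $\mu=\kappa$, $W=\{a\in A:a\cap\kappa\in\kappa\}$ and $p(a)=a\cap\kappa$. A set of
size at most $\kappa$ is not cofinal in $\pkl$, so (a) holds. Let $\mathcal G_t$ consist of
the sets $\{a\in X_t:b\cap b'\subseteq a\}$ with $b,b'\in X_t$. Given $g$, pick
$b_t\in X_t\cap C_g$ whenever possible, and let $\pi$ map $\kappa$ onto
$y=\kappa\cup\bigcup_tb_t$. By normality, $D=\{a\in C_g:a\cap y=\pi[a\cap\kappa]\}$
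contains almost all $a$. If $X_t\cap D$ is empty, put $G_t=\emptyset$. Otherwise pick $b'$
in it and put $G_t=\{a\in X_t:b_t\cap b'\subseteq a\}$. Since
$g^*(t)\subseteq b_t\cap b'\subseteq\pi[t]$, we have
$X_t\cap D\subseteq G_t\subseteq C_g$. \eop

\section{Precipitousness and $\rcof(NS_{\kappa,\tau})$}

\begin{Pro} {\sl Suppose $\lambda$ is singular, $2\leq\theta\leq\kappa$,
$\overline\theta\leq\cf(\lambda)$, and
$\rcof(NS^{[\tau]^{<\theta}}_{\kappa,\tau})\leq\lambda^{<\overline\theta}$ whenever
$\kappa\leq\tau<\lambda$. Then $NS^{[\lambda]^{<\theta}}_{\kappa,\lambda}$ is nowhere
precipitous. In particular, (H1) implies that $\NS$ is nowhere precipitous.}
\end{Pro}

Put $J=J^\theta_\lambda$ and $\mu=\cf(\lambda)$. By Lemma 1.5, fix $A\in J^*$ with
$J=NS^\mu_{\kappa,\lambda}|A$. If $\mu<\kappa$, then $J$ is a restriction of
$I_{\kappa,\lambda}$ and we are done. So assume $\mu\geq\kappa$. We will apply Lemma 2.1
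with $W=W^0\cap A$ and $p(a)=\alpha(a)$. For $\alpha<\mu$, put
$v_\alpha=u(\mu^{++},\lambda_\alpha)$. Lemmas 3.1 and 3.2 below use this one cardinal to
bound the size of fibres from below and the number of local generators from above.

Let $\kappa\leq\tau<\lambda$. Index a family witnessing the hypothesis on $J^\theta_\tau$
by $P_{\overline\theta}(\lambda)$. For $b\in\pkl$, let $L^\tau_b$ be the intersection of
the members whose index is a subset of $b$. By Lemma 1.4 (ii),
$L^\tau_b\in(J^\theta_\tau)^*$. Moreover,
\begin{equation}
\hbox{each club of $P_\kappa(\tau)$ includes $L^\tau_b$ for all sufficiently large
$b\in\pkl$.}
\end{equation}

The first lemma adapts Lemma 3.2 of [10].

\begin{Lem} {\sl If $X\subseteq W$ and $|X_\alpha|<v_\alpha$ for all $\alpha<\mu$, then $X$
is nonstationary.}
\end{Lem}

\proof For $\eta<\mu$, $b\in\pkl$ and $\xi<\mu^+$, pick
$c(\eta,b,\xi)\in L^{\lambda_\eta}_b$ containing $\xi$. Let $b^+$ be the union of the sets
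$c(\eta,b,\xi)$ over all $\eta$ and $\xi$, so that $|b^+|\leq\mu^+$. As
$|X_\alpha|<v_\alpha$, there is $y_\alpha\subseteq\lambda_\alpha$ of size at most $\mu^+$
that is included in $a^+$ for no $a\in X_\alpha$. Put
$y=\{0\}\cup\bigcup_{\alpha<\mu}y_\alpha$.

For $\eta<\mu$, let $\pi_\eta$ map $\mu^+$ onto $y\cap\lambda_\eta$. By (2), there is
$b_\eta\in\pkl$ such that $\pi_\eta[c\cap\mu^+]\subseteq c$ whenever $b\supseteq b_\eta$
and $c\in L^{\lambda_\eta}_b$. For such $b$ we have $\pi_\eta(\xi)\in c(\eta,b,\xi)$ for all
$\xi$, and so $y\cap\lambda_\eta\subseteq b^+$. Let $D$ be the club of all $a$ such that
$b_\eta\subseteq a$ for every $\eta\in a\cap\mu$. Each $a\in D\cap W$ satisfies
$y_{\alpha(a)}\subseteq y\cap\lambda_{\alpha(a)}\subseteq a^+$. Hence $D\cap X=\emptyset$.
\eop

The second lemma is related to Shelah's theorem that $P_\rho(\sigma)$ has a stationary
subset of size $u(\rho,\sigma)$. Because we can afford $\mu^{++}$ in place of $\mu^+$, its
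proof is elementary.

\begin{Lem} {\sl There are $\mathcal Z_\alpha\subseteq P_{\mu^+}(\lambda_\alpha)$, for
$\alpha<\mu$, with $|\mathcal Z_\alpha|\leq v_\alpha$ and the following property. Each
member of $P_{\mu^+}(\lambda)$ is included in some $y\in P_{\mu^+}(\lambda)$ such that
$y\cap\lambda_\alpha\in\mathcal Z_\alpha$ for all $\alpha<\mu$.}
\end{Lem}

\proof Take $\mathcal P_\alpha$ of size $v_\alpha$ cofinal in
$P_{\mu^{++}}(\lambda_\alpha)$. Write each $w\in\mathcal P_\alpha$ as the union of a
continuous $\subseteq$-increasing sequence $\langle w^\xi:\xi<\mu^+\rangle$ of sets of size
at most $\mu$. The family $\mathcal Q_\alpha$ of all these sets $w^\xi$ is cofinal in
$P_{\mu^+}(\lambda_\alpha)$ and has size at most $v_\alpha$. Put
$\mathcal Z_\alpha=\{q\cap q':q,q'\in\mathcal Q_\alpha\}$.

Given $y_0\in P_{\mu^+}(\lambda)$, build a continuous $\subseteq$-increasing sequence
$\langle y_\xi:\xi<\mu^+\rangle$ in $P_{\mu^+}(\lambda)$ and sets
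$q_{\xi,\alpha}\in\mathcal Q_\alpha$ with
$y_\xi\cap\lambda_\alpha\subseteq q_{\xi,\alpha}\subseteq y_{\xi+1}$. Let
$y^*=\bigcup_\xi y_\xi$, and choose $w_\alpha\in\mathcal P_\alpha$ including
$y^*\cap\lambda_\alpha$. The sequences $\langle w^\xi_\alpha\cap y^*:\xi<\mu^+\rangle$ and
$\langle y_\xi\cap\lambda_\alpha:\xi<\mu^+\rangle$ are two filtrations of
$y^*\cap\lambda_\alpha$, so they agree on a club of $\mu^+$. Take $\xi$ in all these $\mu$
clubs. For each $\alpha$,
$$y_\xi\cap\lambda_\alpha\subseteq w^\xi_\alpha\cap q_{\xi,\alpha}\subseteq
w^\xi_\alpha\cap y^*=y_\xi\cap\lambda_\alpha.$$
So $y=y_\xi$ is as required. \eop

\noindent{\bf Proof of Proposition 3.1.} Let $u=u(\kappa,\lambda)$. Since $\mu<u$,
condition (a) of Lemma 2.1 holds. Let $\{b_i:i<u\}$ be cofinal in $\pkl$, and put
$K_i=\{a:a\cap\mu\in L^\mu_{b_i}\}$. By Lemma 1.4 (iii), $K_i\in J^*$. By (2), for each
$f:\mu^{<\omega}\to P_\kappa(\mu)$ there is $i$ with $K_i\subseteq C_f$.

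For every $z\in P_{\mu^+}(\lambda)$, fix a map $\pi_z$ of $\mu$ onto $z\cup\{0\}$. Define a
club by
$$D(z)=\{a\in\pkl:\pi_{z\cap\lambda_\eta}(\xi)\in a\hbox{ for all }\eta,\xi\in a\cap\mu\}.$$
Observe that $D(z)\cap W_\alpha=D(z\cap\lambda_\alpha)\cap W_\alpha$.

To verify (b), let $X\in J^+\cap P(W)$. If $|X_\alpha|<v_\alpha$, let $\mathcal G_\alpha$
be empty. Otherwise let
$$\mathcal G_\alpha=\{X_\alpha\cap K_i\cap D(z):i<\min(u,|X_\alpha|),\
z\in\mathcal Z_\alpha\}.$$
Then $|\mathcal G_\alpha|\leq|X_\alpha|$.

Let $C\in J^*$, and take $g:\mu^{<\omega}\to\pkl$ with $A\cap C_g\subseteq C$. By Lemma
3.2, choose $y\in P_{\mu^+}(\lambda)$ including every $g(x)$, with
$y\cap\lambda_\alpha\in\mathcal Z_\alpha$ for all $\alpha$. For each $x\in\mu^{<\omega}$
there are $\eta<\mu$ and $e\in P_\kappa(\mu)$ with
$g(x)\subseteq\pi_{y\cap\lambda_\eta}[e]$; put $f(x)=e\cup\{\eta\}$. Then
$C_f\cap D(y)\subseteq C_g$. Fix $i<u$ with $K_i\subseteq C_f$.

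Put $G_\alpha=X_\alpha\cap K_i\cap D(y)$ if $|X_\alpha|\geq v_\alpha$ and $|X_\alpha|>i$,
and $G_\alpha=\emptyset$ otherwise. By the observation,
$G_\alpha\in\mathcal G_\alpha\cup\{\emptyset\}$. Also
$\bigcup_\alpha G_\alpha\subseteq A\cap C_g\subseteq C$. Finally,
$X\setminus\bigcup_\alpha G_\alpha$ is covered by three sets in $J$. The first is the
complement of $K_i\cap D(y)$. The second is the union of the fibres with
$|X_\alpha|<v_\alpha$, which is nonstationary by Lemma 3.1. The third is the union of the
fibres with $|X_\alpha|\leq i$, which has size at most $\mu\cdot|i|<u$ and so is not
cofinal. \eop

\begin{Cor} {\sl If $\lambda$ is a singular strong limit cardinal, then $\NS$ is nowhere
precipitous in every $\kappa$-c.c.\ forcing extension.}
\end{Cor}

\proof Let $\kappa\leq\tau<\lambda$. Each $g:\tau^{<\omega}\to P_\kappa(\tau)$ of the
extension is pointwise included in such a function from $V$. So in the extension,
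$\cof(NS_{\kappa,\tau})\leq(2^\tau)^V<\lambda$. \eop

\section{Precipitousness and $2^{\lambda^+}$}

For an infinite cardinal $\tau$, let $(*)_\tau$ assert that
$u(\tau^{++},2^\tau)<2^{\tau^+}$.

\begin{Pro}
\begin{enumerate}[i)]
\item {\sl Suppose $\cf(\lambda)<\kappa$ and $(*)_\lambda$ holds. Then every ideal $J$ on
$\pkl$ with $\cof(J)\leq2^\lambda$ is nowhere precipitous. In particular, $\NS$ is.}
\item {\sl Suppose $\kappa\leq\mu=\cf(\lambda)<\lambda$, and
\begin{enumerate}[(a)]
\item there is a club $E\subseteq\lambda$, consisting of cardinals, such that $(*)_\tau$
holds for all $\tau\in E$ of cofinality less than $\kappa$;
\item there are a cardinal $\rho$ with $\mu\leq\rho<\lambda$ and sets
$z_\zeta\in P_{\rho^+}(\lambda)$, $\zeta<\lambda$, such that each bounded subset of
$\lambda$ of size at most $\mu$ is covered by fewer than $\kappa$ of the $z_\zeta$.
\end{enumerate}
Then $\NS$ is nowhere precipitous.}
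\end{enumerate}
\end{Pro}

Condition (b) holds if $u(\mu^+,\tau)\leq\lambda$ for all $\tau<\lambda$, and so follows
from (H2). It holds outright if $\lambda=\rho^{+\kappa}$ with $\rho\geq\kappa$, by an easy
induction on the cardinals between $\rho$ and $\lambda$.

The proposition will be derived from three lemmas. The first two are known in substance.
For the first, compare Baumgartner [2] and Jech and Prikry [7].

\begin{Lem} {\sl If $(*)_\tau$ holds, then there are more than $2^\tau$ unbounded subsets
of $\tau^+$ with pairwise bounded intersections.}
\end{Lem}

\proof Put $u=u(\tau^{++},2^\tau)$. Either $2^\tau=\tau^+$ or $2^\tau\leq u$, so
$u\cdot2^\tau<2^{\tau^+}$. The binary tree of height $\tau^+$ has $2^\tau$ nodes and
$2^{\tau^+}$ cofinal branches. Each branch is included in one of $u$ fixed sets of nodes of
size $\tau^+$. One of these sets must include more than $2^\tau$ branches; identify it with
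$\tau^+$. \eop

The second is Shelah's club guessing argument from pcf theory (see [15], [1], and the
sparse families of [8]). We give the proof for completeness.

\begin{Lem} {\sl Let $\cf(\tau)\leq\rho<\tau$ be cardinals. There are sets
$s_\beta\subseteq\tau$, $\beta<\tau^+$, each of size at most $\cf(\tau)$, such that
$|\{\beta:s_\beta\subseteq w\}|<\tau$ whenever $|w|\leq\rho$.}
\end{Lem}

\proof Put $\chi=\rho^{+3}$ and $S=\{\alpha<\chi:\cf(\alpha)=\rho^+\}$. By Shelah's club
guessing theorem [15], there are clubs $c_\alpha\subseteq\alpha$ of order type $\rho^+$,
for $\alpha\in S$, such that each club of $\chi$ includes one of them. Fix regular
cardinals $\tau_i>\chi$, $i<\cf(\tau)$, increasing to $\tau$. Any $\tau$ members of
$\prod_i\tau_i$ have a strict upper bound in the order $<^*$ of eventual domination. So we
can build a $<^*$-increasing sequence $\langle f_\beta:\beta<\tau^+\rangle$ in
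$\prod_i\tau_i$ with the following property. If $\cf(\delta)=\chi$, then there is a club
$E_\delta\subseteq\delta$ such that $f_\xi\leq f_\delta$ pointwise for all
$\xi\in E_\delta$. Let $s_\beta$ be the range of $f_\beta$.

Suppose $B\subseteq\tau^+$ has order type $\chi^+$ and $s_\beta\subseteq w$ for all
$\beta\in B$. Since $\chi^+<\tau$, it suffices to show that $|w|>\rho$. We define a
continuous increasing sequence $\langle\xi_\epsilon:\epsilon\leq\chi\rangle$ below
$\sup B$, starting from $\xi_0=0$. At stage $\epsilon$, for $\alpha\in S$, let
$g_{\alpha,\epsilon}$ be the pointwise supremum of
$\{f_{\xi_\zeta}:\zeta\in c_\alpha,\ \zeta\leq\epsilon\}$. Choose $\beta_\epsilon\in B$
above $\xi_\epsilon$ so large that $g_{\alpha,\epsilon}<^*f_{\beta_\epsilon}$ for every
$\alpha$ such that $g_{\alpha,\epsilon}<^*f_\beta$ for some $\beta\in B$. Put
$\xi_{\epsilon+1}=\beta_\epsilon+1$.

Let $\delta=\xi_\chi$, and find $\alpha\in S$ with $\xi_\zeta\in E_\delta$ for all
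$\zeta\in c_\alpha$. Let $\epsilon\in c_\alpha$, and let $\epsilon'$ be the next element of
$c_\alpha$. As $g_{\alpha,\epsilon}\leq f_\delta$ and $\delta<\sup B$, we have
$g_{\alpha,\epsilon}<^*f_{\beta_\epsilon}<^*f_{\xi_{\epsilon'}}$. Since $\cf(\tau)\leq\rho$,
there is a single $i$ such that
$g_{\alpha,\epsilon}(i)<f_{\beta_\epsilon}(i)<f_{\xi_{\epsilon'}}(i)$ for $\rho^+$ many
$\epsilon\in c_\alpha$. If $\epsilon<\zeta$ are two of these, then
$$f_{\beta_\epsilon}(i)<f_{\xi_{\epsilon'}}(i)\leq g_{\alpha,\zeta}(i)<f_{\beta_\zeta}(i).$$
This gives $\rho^+$ distinct elements of $w$. \eop

The third lemma takes the place of Lemma 2.1.

\begin{Lem} {\sl Let $J$ be an ideal on $\pkl$, $W\in J^*$ and $p:W\to T$, where $T$ is a
set of infinite cardinals $\tau$ satisfying $(*)_\tau$. Suppose that
\begin{enumerate}[(a)]
\item there are sets $B(a)\subseteq p(a)^+$ with $|B(a)|<p(a)$ such that for each
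$\beta\in\prod_{\tau\in T}\tau^+$, we have $\beta(p(a))\in B(a)$ for almost all $a$;
\item $J^*$ has a base $\mathcal C$ such that
$|\{C\cap W_\tau:C\in\mathcal C\}|\leq2^\tau$ for each $\tau\in T$.
\end{enumerate}
Then $J$ is nowhere precipitous.}
\end{Lem}

\proof Assume $J|S$ is precipitous, where $S\subseteq W$. Call a function $h$ with domain
in $J^+\cap P(S)$ {\sl dominating} if $h(a)<p(a)^+$ throughout, and for each
$\beta\in\prod_{\tau\in T}\tau^+$ we have $\beta(p(a))<h(a)$ for almost all $a\in\dom(h)$.
By (a), $a\mapsto\sup B(a)$ is dominating on $S$. By Lemma 1.2 there is a minimal
dominating function $h$. Let $X$ be its domain.

For $\tau\in T$, let $\mathcal A_\tau$ be a family as in Lemma 4.1. Call
$Y\subseteq X_\tau$ {\sl long} if $h[Y]$ is unbounded in $\tau^+$. Say that
$Z\subseteq\tau^+$ {\sl fits} $Y$ if $\sup(Z\cap B(a)\cap h(a))=h(a)$ for all $a\in Y$.

\medskip
\noindent{\bf Claim.} {\sl Fewer than $\tau$ members of $\mathcal A_\tau$ fit any given
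long $Y\subseteq X_\tau$.}

\medskip
\noindent{\bf Proof of the claim.} Suppose $\tau$ of them do. Their pairwise intersections
are included in some $\gamma<\tau^+$. Take $a\in Y$ with $h(a)>\gamma$. Then
$B(a)\setminus\gamma$ meets each of these $\tau$ sets, which are pairwise disjoint from
$\gamma$ on. This contradicts $|B(a)|<\tau$. \eop

By the claim and (b), and since $|\mathcal A_\tau|>2^\tau$, there is
$Z_\tau\in\mathcal A_\tau$ that fits no long set of the form $C\cap X_\tau$ with
$C\in\mathcal C$. For $a\in X$, put
$$h'(a)=\sup(Z_{p(a)}\cap B(a)\cap h(a)).$$
Then $h'$ is dominating. Indeed, given $\beta$, choose $\beta'(\tau)\in Z_\tau$ above
$\beta(\tau)$. For almost all $a\in X$ we have $\beta'(p(a))\in B(a)\cap h(a)$, and hence
$h'(a)>\beta(p(a))$.

As $h'\leq h$ and $h$ is minimal, there is $C\in\mathcal C$ such that $h'=h$ on $C\cap X$.
So for each $\tau$, $Z_\tau$ fits $C\cap X_\tau$, and this set is therefore not long. Let
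$\beta(\tau)<\tau^+$ bound $h$ on it. Then $h(a)\leq\beta(p(a))$ for all $a\in C\cap X$,
although $h$ is dominating. \eop

\noindent{\bf Proof of Proposition 4.1.} (i) Apply Lemma 4.3 with $W=\pkl$ and
$T=\{\lambda\}$. Take $s_\beta$ from Lemma 4.2, with $\tau=\lambda$ and $\rho=\kappa$, and
put $B(a)=\{\beta:s_\beta\subseteq a\}$. Since $s_\beta\in\pkl$, condition (a) of Lemma 4.3
holds. Condition (b) says that $\cof(J)\leq2^\lambda$, which is true of $\NS$ by Lemma 1.1.

(ii) Choose the $\lambda_\eta$ in $E$ and above $\rho^+$. Apply Lemma 4.3 to $\NS$ with
$W=W^0$, $p(a)=\lambda_{\alpha(a)}$ and $T=p[W]$. For $\tau\in T$, take sets $s^\tau_\beta$
from Lemma 4.2, and put
$$B(a)=\Big\{\beta<p(a)^+:s^{p(a)}_\beta\subseteq\bigcup_{\zeta\in a}z_\zeta\Big\}.$$
Then $|B(a)|<p(a)$. Given $\beta\in\prod_{\tau\in T}\tau^+$, the set
$y=\bigcup_{\tau\in T}s^\tau_{\beta(\tau)}$ has size at most $\mu$. For $\eta<\mu$, pick
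$e_\eta\in\pkl$ with $y\cap\lambda_\eta\subseteq\bigcup_{\zeta\in e_\eta}z_\zeta$. Almost
all $a\in W$ satisfy $e_\eta\subseteq a$ for every $\eta\in a\cap\mu$. For such $a$ we have
$y\cap p(a)\subseteq\bigcup_{\zeta\in a}z_\zeta$, and hence $\beta(p(a))\in B(a)$.

Let $\mathcal C$ consist of the sets $C_g$ with $g:\lambda^{<\omega}\to\pkl$. The members
of $W_\tau$ are subsets of $\tau$. So $C_g\cap W_\tau$ is determined by the restriction of
$g$ to $\{x\in\tau^{<\omega}:g(x)\subseteq\tau\}$, and there are at most $2^\tau$ such
restrictions. \eop

\begin{Cor} {\sl Suppose $\cf(\lambda)<\kappa$, $2^\lambda<2^{\lambda^+}$ and
$2^\lambda<\lambda^{+\lambda^+}$. Then $\NS$ is nowhere precipitous.}
\end{Cor}

\proof It suffices to show that $u(\lambda^{++},\sigma)\leq2^\lambda$ for all cardinals
$\sigma\leq2^\lambda$. We use induction, the case $\sigma\leq\lambda^+$ being trivial. At
successor steps, $u(\lambda^{++},\sigma^+)\leq\sigma^+\cdot u(\lambda^{++},\sigma)$. A limit
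cardinal $\sigma$ with $\lambda^+<\sigma<\lambda^{+\lambda^+}$ has cofinality at most
$\lambda$, so $u(\lambda^{++},\sigma)\leq(2^\lambda)^{\cf(\sigma)}=2^\lambda$. \eop

We take Shelah's Strong Hypothesis (SSH) in its covering form: for regular uncountable
$\rho\leq\sigma$, $u(\rho,\sigma)$ is $\sigma$ if $\cf(\sigma)\geq\rho$, and $\sigma^+$
otherwise.

\begin{Cor} {\sl Assume SSH, and that $2^\tau<2^{\tau^+}$ for all infinite $\tau$. Then
$\NS$ is nowhere precipitous for every singular $\lambda>\kappa$.}
\end{Cor}

\proof SSH gives condition (b) of Proposition 4.1 (ii), so we need only prove $(*)_\tau$
for singular $\tau$. The cardinal $\sigma=2^{<\tau}$ has cofinality $\cf(\tau)$ and exceeds
$2^{\cf(\tau)}$. Hence
$2^\tau=\sigma^{\cf(\tau)}=2^{\cf(\tau)}\cdot u(\cf(\tau)^+,\sigma)=\sigma^+$. Thus $2^\tau$
is regular, and SSH yields $u(\tau^{++},2^\tau)\leq2^\tau<2^{\tau^+}$. \eop

\section{Precipitous restrictions}

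\begin{Pro} {\sl Relative to a supercompact cardinal, each of the following is consistent
for some regular uncountable $\kappa$.}
\begin{enumerate}[i)]
\item {\sl $\lambda=\kappa^{+\kappa}$, $2^\lambda=\lambda^+$, and $\NS$ has a precipitous
restriction.}
\item {\sl $\lambda=\kappa^{+\omega}$, and for every cardinal $\sigma>\lambda^+$ with
$\cf(\sigma)>\lambda$, adding $\sigma$ Cohen reals gives a model in which
$2^\lambda=\sigma$ and $\NS$ has a precipitous restriction. There $2^{\lambda^+}$ is
$\sigma^+$ if $\cf(\sigma)=\lambda^+$, and $\sigma$ otherwise.}
\item {\sl $\mu=\kappa^{+\omega}$, $\lambda=\mu^+=\mu^{<\kappa}=\lambda^{<\kappa}$, and
$NS^\mu_{\kappa,\lambda}$ has a precipitous restriction.}
\end{enumerate}
\end{Pro}

By (i), $\lambda$ cannot be replaced with $\lambda^+$ in (H1). By (ii), applied to
$\sigma=\lambda^{++}$ and to $\sigma=\lambda^{+\lambda^+}$, neither of the two bounds on
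$2^\lambda$ in Corollary 4.1 can be made nonstrict. By (iii), the same is true of the
inequality $\mu^{<\kappa}<\lambda^{<\kappa}$ in Proposition 2.1.

Call a stationary $S\subseteq\pkl$ {\sl nonsplitting} if it does not have $\kappa^+$
pairwise disjoint stationary subsets. As $\kappa^+\leq\lambda$, normality then makes
$\NS|S$ $\kappa^+$-saturated. By Lemma 1.3 it is precipitous. All three models come from
Gitik's theorem.

\begin{Lem} ([5]; see also [6] and [12]) {\sl If $\kappa$ is supercompact and
$\lambda>\kappa$, then in some extension preserving the cardinals $\geq\kappa$, $\kappa$ is
inaccessible and $\pkl$ has a nonsplitting stationary subset.}
\end{Lem}

To control cardinal arithmetic we use Solovay's argument [16], as adapted to saturated
ideals (compare [11]).

\begin{Lem} {\sl Suppose $\kappa$ is inaccessible and $S\subseteq\pkl$ is nonsplitting.
Then $\nu^{<\kappa}=\nu$ for every regular $\nu$ with $\kappa<\nu\leq\lambda^{<\kappa}$.}
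\end{Lem}

\proof Fix distinct $e_\beta\in\pkl$ for $\beta<\nu$. The set
$B(a)=\{\beta:e_\beta\subseteq a\}$ has size less than $\kappa$. Consider the functions
into $\nu$, defined on stationary subsets of $S$, that are bounded on no stationary set.
One of them is $a\mapsto\sup B(a)$. Let $h$ be a minimal one, with domain $X$. Since
$a\mapsto\sup(B(a)\cap h(a))$ is again such a function, we may shrink $X$ so that it equals
$h$. Then each $\delta\in h[X]$ is the supremum of some $c_\delta\in P_\kappa(\delta)$.

For $\gamma<\nu$, the function $a\mapsto\min(c_{h(a)}\setminus\gamma)$ is defined and below
$h$ for almost all $a\in X$. By minimality, each stationary subset of $X$ has a stationary
subset on which this function is bounded. By $\kappa^+$-saturation, one bound below $\nu$
works for almost all $a\in X$. So there is an increasing sequence
$\langle\gamma_\xi:\xi<\nu\rangle$ in $\nu$ such that for each $\xi$, $c_{h(a)}$ meets
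$[\gamma_\xi,\gamma_{\xi+1})$ for almost all $a\in X$. By $\kappa$-completeness, the sets
$\{\xi:c_\delta\cap[\gamma_\xi,\gamma_{\xi+1})\neq\emptyset\}$, for $\delta\in h[X]$, are
cofinal in $P_\kappa(\nu)$. Hence $\nu^{<\kappa}=2^{<\kappa}\cdot u(\kappa,\nu)=\nu$. \eop

\begin{Lem} {\sl A nonsplitting stationary set $S$ remains so after c.c.c.\ forcing.}
\end{Lem}

\proof $S$ stays stationary, as each new $g:\lambda^{<\omega}\to\pkl$ is pointwise included
in an old one. Suppose $q$ forces that $\dot X_i$, $i<\kappa^+$, are pairwise disjoint
stationary subsets of $S$. Let $Y_i$ be the set of $a\in S$ that some extension of $q$
forces into $\dot X_i$. Each $Y_i$ is stationary. By the c.c.c., each $a$ lies in only
countably many $Y_i$; enumerate their indices. For each $i$ there is $n_i<\omega$ such that
for stationarily many $a\in Y_i$, $i$ is the $n_i$-th index of $a$. Now $\kappa^+$ many $i$
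have the same $n_i$, and the corresponding stationary sets are pairwise disjoint, a
contradiction. \eop

\noindent{\bf Proof of Proposition 5.1.} Apply Lemma 5.1 with $\lambda=\kappa^{+\kappa}$
for (i), and with $\lambda=\kappa^{+\omega}$ for (ii). By Lemma 5.2, $\lambda^{<\kappa}$ is
$\lambda$ in the first case and $\lambda^+$ in the second. Next use the standard
$(\lambda^{<\kappa})^+$-closed class forcing that makes $2^\tau=\tau^+$ for all
$\tau\geq\lambda^{<\kappa}$. It adds no subset of $\pkl$, so the nonsplitting set survives.
This proves (i).

In the second case, $\sigma^\lambda=\sigma$, and $\sigma^{\lambda^+}$ is $\sigma^+$ if
$\cf(\sigma)=\lambda^+$ and $\sigma$ otherwise. These are the values of $2^\lambda$ and
$2^{\lambda^+}$ once $\sigma$ Cohen reals are added, so (ii) follows from Lemma 5.3.

For (iii), take $\kappa$ inaccessible and $S\subseteq P_\kappa(\mu)$ nonsplitting. With
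$\lambda=\mu^+$, Lemma 5.2 gives $\mu^{<\kappa}=\lambda^{<\kappa}=\lambda$. Fix distinct
$e_\beta\in P_\kappa(\mu)$ for $\mu\leq\beta<\lambda$. For $a\in P_\kappa(\mu)$, put
$\hat a=a\cup\{\beta:e_\beta\subseteq a\}\in\pkl$. For each $g:\mu^{<\omega}\to\pkl$, we
have $\hat a\in C_g$ for club many $a$. If $g$ takes its values in $P_\kappa(\mu)$, then
$\hat a\in C_g$ exactly when $a\in C_g$. Hence $a\mapsto\hat a$ is an isomorphism between
$NS_{\kappa,\mu}|S$ and $NS^\mu_{\kappa,\lambda}|\{\hat a:a\in S\}$, and the latter ideal
is precipitous. \eop

\begin{thebibliography}{99}

\bibitem{1} U. Abraham and M. Magidor, Cardinal arithmetic, in {\sl Handbook of Set
Theory}, Springer, 2010.

\bibitem{2} J. E. Baumgartner, Almost-disjoint sets, the dense set problem and the
partition calculus, {\sl Ann. Math. Logic} 9 (1976).

\bibitem{3} D. R. Burke and Y. Matsubara, The extent of strength in the club filters,
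{\sl Israel J. Math.} 114 (1999).

\bibitem{4} M. Foreman, Potent axioms, {\sl Trans. Amer. Math. Soc.} 294 (1986).

\bibitem{5} M. Gitik, Nonsplitting subset of $P_\kappa(\kappa^+)$, {\sl J. Symbolic Logic}
50 (1985).

\bibitem{6} T. Jech, Stationary sets, in {\sl Handbook of Set Theory}, Springer, 2010.

\bibitem{7} T. Jech and K. Prikry, Ideals over uncountable sets: application of almost
disjoint functions and generic ultrapowers, {\sl Mem. Amer. Math. Soc.} 18 (1979).

\bibitem{8} M. Kojman, D. Milovich and S. Spadaro, Noetherian type in topological products,
arXiv:1012.3966.

\bibitem{9} P. Matet, C. P\'ean and S. Shelah, Cofinality of normal ideals on
$P_\kappa(\lambda)$ I, arXiv:math/0404318.

\bibitem{10} P. Matet and S. Shelah, The nonstationary ideal on $P_\kappa(\lambda)$ for
$\lambda$ singular, {\sl Arch. Math. Logic} 56 (2017). Statements and numbers are quoted
from arXiv:math/0612246.

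\bibitem{11} Y. Matsubara, Saturated ideals and the singular cardinal hypothesis,
{\sl J. Symbolic Logic} 57 (1992).

\bibitem{12} Y. Matsubara and S. Shelah, Nowhere precipitousness of the non-stationary
ideal over $P_\kappa\lambda$, {\sl J. Math. Log.} 2 (2002); arXiv:math/0102045.

\bibitem{13} Y. Matsubara and M. Shioya, Nowhere precipitousness of some ideals,
{\sl J. Symbolic Logic} 63 (1998).

\bibitem{14} Y. Matsubara and T. Usuba, On skinny stationary subsets of $P_\kappa\lambda$,
{\sl J. Symbolic Logic} 78 (2013).

\bibitem{15} S. Shelah, {\sl Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford
University Press, 1994.

\bibitem{16} R. M. Solovay, Strongly compact cardinals and the GCH, in {\sl Proceedings of
the Tarski Symposium}, Amer. Math. Soc., 1974.

\end{thebibliography}

\end{document}
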